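\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\tf}{\mathfrak t}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
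\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}

\begin{document}
\title{Test, multiplier and invariant ideals on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a polyhedral formula for the multiplier ideals of every invariant ideal on every affine spherical variety in characteristic $0$. In characteristic $p$, the same formula computes both the test ideals and the multiplier ideals of every invariant ideal, provided that the variety is \emph{tame}. No Gorenstein hypothesis is needed. Normal reductive monoids and generic and Pfaffian determinantal rings are tame for all $p$, and symmetric determinantal rings are tame for odd $p$. This extends the formulas of Henriques and Varbaro for three spaces of matrices, and those of Howald, Hara--Yoshida and Blickle for toric varieties.

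For multiplicity-free spaces we determine exactly when test and multiplier ideals agree on all invariant ideals. They always do, except in characteristic $2$ in the presence of one of three kinds of summands. Symmetric matrices are one of these exceptions.
\end{abstract}
\maketitle

\section{Introduction}

Let $I$ be an ideal in the coordinate ring $R$ of a normal affine variety over an algebraically closed field $K$ of characteristic $p\geq 0$. The singularities of $I$ are recorded by its \emph{multiplier ideals} $\Jc(\lambda\bu I)$ and, if $p>0$, by its \emph{test ideals} $\tau(\lambda\bu I)$, where $\lambda\in\RR_{>0}$. For the polynomial rings of generic, symmetric and skew-symmetric matrices, Henriques and Varbaro \cite{HV} computed the multiplier ideals of all the invariant ideals when $p=0$, and the test ideals of the sums of products of determinantal (or Pfaffian) ideals when $p>0$.

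These three spaces are \emph{spherical}: a Borel subgroup of the acting reductive group $G$ has a dense orbit. We attach a polyhedron $\Delta_X$ to a spherical variety $X=\Spec(R)$, a Newton polyhedron $\NP(I)$ to each $G$-invariant ideal, and a finite set of weights $\supp(f)$ to each $f\in R$. Under a condition on $X$ alone, which we call tameness (Definition \ref{def:tame}), we prove that
\[\Jc(\lambda\bu I)=\{f\in R:\supp(f)\subseteq\Int(\lambda\NP(I)-\Delta_X)\}\]
for \emph{every} nonzero $G$-invariant ideal $I$, and that this ideal is $\tau(\lambda\bu I)$ if $p>0$ (Theorem \ref{thm:main}). The theorem applies to:
\begin{itemize}
\item[(i)] All affine spherical varieties in characteristic $0$, and their reductions modulo $p\gg0$, with a bound on $p$ that depends neither on $I$ nor on $\lambda$ (Example \ref{ex:zero}).
\item[(ii)] All normal reductive monoids, in every characteristic (Example \ref{ex:monoid}).
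\item[(iii)] Generic and Pfaffian determinantal rings in every characteristic, and symmetric ones if $p\neq2$. Here we write the formula in terms of Young diagrams (Theorem \ref{thm:det}).
\item[(iv)] All multiplicity-free spaces in every characteristic, unless $p=2$ and some summand is a space of symmetric matrices, the natural module of an odd orthogonal group, or the $7$-dimensional module of $G_2$ (Theorem \ref{thm:mf}).
\end{itemize}
The list of exceptions in (iv) is exact: in each excluded case we exhibit an invariant ideal whose $F$-pure threshold is smaller than its log canonical threshold. Thus the equality of test and multiplier ideals extends from the ideals of \cite{HV} to all invariant ideals of the three matrix spaces, except for symmetric matrices in characteristic $2$, where it is false. Some hypothesis on $X$ is needed for every $p>0$ (Remark \ref{rem:wild}).

Our results extend theorems of:
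\begin{itemize}
\item[(i)] Henriques and Varbaro \cite[Section 4]{HV}. Of their determinantal formulas, the only one that we do not recover is that for symmetric matrices in characteristic $2$.
\item[(ii)] Howald \cite{Ho}, Hara and Yoshida \cite{HY} and Blickle \cite{Bl}, which concern the case where $G$ is a torus. The definition of $\Delta_X$ is modelled on \cite[Theorem 3]{Bl}.
\item[(iii)] Singh, Takagi and Varbaro \cite{STV} and, for odd $p$, Fong \cite{Fo}, who found the $F$-pure threshold of the maximal ideal of generic and of symmetric determinantal rings respectively.
\end{itemize}
In another direction, L\H{o}rincz and Yang \cite{LY} computed the Hodge and higher multiplier ideals of principal invariant ideals on complex multiplicity-free spaces.

In characteristic $0$ our formula follows fairly directly from the Luna--Vust theory, and most of the work concerns $p>0$. There we construct a Frobenius splitting that respects all invariant valuations at once, by lifting a splitting from a flag variety. The idea of such a lifting is due to Brion and Inamdar \cite{BI}, who split spherical varieties for $p\gg0$; see \cite[Chapter 6]{BK} and \cite{Ta} for group embeddings and symmetric spaces. The splitting then plays the role that a polynomial with square-free initial term plays in \cite{HV}.

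Section \ref{sec:tools} collects the background. Section \ref{sec:tame} introduces tame varieties and constructs the splitting. The formula is proved in Section \ref{sec:main} and applied in Section \ref{sec:appl}.

\section{Laying out the tools}\label{sec:tools}

Throughout, $X=\Spec(R)$ is a normal variety of dimension $N$ over $K$, $I\subseteq R$ is a nonzero ideal and $\lambda\in\RR_{>0}$. If $p>0$, then $q=p^e$ denotes a power of $p$. Valuations of $K(X)$ are $\QQ$-valued and trivial on $K$. The value of a module is the least value of its elements.

\subsection{Multiplier ideals}
A valuation is \emph{divisorial} if it has the form $v=c\cdot\ord_E$, where $c\in\QQ_{>0}$ and $E$ is a prime divisor on a normal variety birational to $X$. It is \emph{centered on $X$} if $v\geq0$ on $R$. For $k\in\ZZ$ and a rational section $\eta$ of the $k$-th power of the canonical bundle $\omega$, we use the logarithmic order
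\[v(\eta)=c\,(\ord_E(\eta)+k).\]
It depends only on $v$ and is additive in products. For $k\geq 0$ let $\Omega_k=H^0(X_{\rm reg},\omega^{-k})$, a reflexive $R$-module of rank one. For $v$ divisorial and centered on $X$, and $k\geq1$, put
\[A_k(v)=-v(\Omega_k)/k,\qquad A(v)=\sup_kA_k(v).\]
Clearly $A_k\leq A_{kk'}$. If $X$ is smooth, each $A_k(v)$ is the log discrepancy of $v$. In any characteristic we set $\Jc(\lambda\bu I)=\bigcup_k\Jc_k$, where
\[\Jc_k=\{f\in R: v(f)+A_k(v)>\lambda v(I)\text{ for all divisorial $v$ centered on }X\}.\]
If $p=0$ this is the multiplier ideal of de Fernex and Hacon \cite{dFH}, which is the usual one when $X$ is $\QQ$-Gorenstein. In characteristic $0$, membership in $\Jc_k$ can be checked on the prime divisors of one log resolution of $I$ and $\Omega_k$.

\subsection{Test ideals}
Let $p>0$, and let $\Cc$ be the Cartier operator on rational $N$-forms. The $q^{-1}$-linear maps $R\to R$ are exactly the maps
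\[\varphi_\theta(f)=\Cc^e(f\theta\eta^q)/\eta,\qquad \theta\in\Omega_{q-1},\]
where $\eta$ is any nonzero rational $N$-form (see \cite[Section 1.3]{BK}). The test ideal $\tau(\lambda\bu I)$ is the smallest nonzero ideal $J$ such that
\begin{equation}\label{eq:test}
\varphi_\theta\big(I^{\lceil\lambda(q-1)\rceil}J\big)\subseteq J\qquad\forall\ q,\ \forall\ \theta\in\Omega_{q-1}.
\end{equation}
See \cite{ST} for its existence and for the agreement with the definition in \cite{HV} when $R$ is a polynomial ring. For $I\neq R$, the thresholds $\lct(I)$ and $\fpt(I)$ are the infima of the $\lambda$ such that $\Jc(\lambda\bu I)\neq R$ and $\tau(\lambda\bu I)\neq R$ respectively. The next inclusion is well known, by an argument going back to Hara and Watanabe \cite{HW}.

\begin{lemma}\label{lem:incl}
If $p>0$, then $\tau(\lambda\bu I)\subseteq\Jc(\lambda\bu I)$.
\end{lemma}
\begin{proof}
Let $v$ be divisorial and centered on $X$. Independently of $v$, choose $\eta=dx_1\wedge\dots\wedge dx_N\neq0$ with $x_i\in R$ and $0\neq\theta_0\in\Omega_1$, and set $g=\theta_0\eta\in R$. Then $v(g)+A_1(v)\geq v(\eta)>0$. So $gI^{\lceil\lambda\rceil}\subseteq\Jc_1$, and $\Jc(\lambda\bu I)\neq0$.

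In local coordinates, $\Cc^e$ sends $x^a\,d\log x$ to $x^{a/q}\,d\log x$ if $q$ divides $a$, and to $0$ otherwise. Hence $q\,v(\Cc^e\eta')\geq v(\eta')$ for every form $\eta'$. For $f\in\Jc_k$, $h\in I^{\lceil\lambda(q-1)\rceil}$ and $\theta\in\Omega_{q-1}$ we get
\[q\,v(\varphi_\theta(hf))\geq v(\theta)+v(h)+v(f)>q\lambda v(I)-(q-1)A_{q-1}(v)-A_k(v).\]
Thus $\varphi_\theta(hf)\in\Jc_{k(q-1)}$, and $\Jc(\lambda\bu I)$ satisfies \eqref{eq:test}.
\end{proof}

\subsection{Spherical varieties}
Let $G$ be a connected reductive group, $B$ a Borel subgroup and $T\subseteq B$ a maximal torus. The \emph{height} of a weight is its pairing with the sum of the positive coroots. From now on $X$ is \emph{spherical}, that is, $G$ acts on $X$ and $B$ has an open orbit $X^\circ$. As $X^\circ$ is affine, its complement is the union of a finite set $\Dc$ of $B$-stable prime divisors.

Let $\Lambda$ be the lattice of weights of $B$-eigenvectors in $K(X)$. The eigenvector $z^\mu$ of weight $\mu$ is unique up to a scalar. For a valuation $v$ we write $\langle v,\mu\rangle=v(z^\mu)$. Let $\Vc$ be the set of $G$-invariant valuations and $\Vc_X=\{v\in\Vc:v\geq0\text{ on }R\}$. We need the following facts, which hold in every characteristic.

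\begin{thm}\label{thm:knop}\cite[Corollaries 1.7, 1.8 and 5.3]{Kn1}.
\begin{itemize}
\item[(a)] The map $v\mapsto\langle v,\cdot\rangle$ identifies $\Vc$ with a finitely generated convex cone in $\operatorname{Hom}(\Lambda,\QQ)$. This cone contains $\mu\mapsto-\langle\mu,\xi\rangle$ for every dominant cocharacter $\xi$.
\item[(b)] Given $0\neq F\in K[X^\circ]$ and $v\in\Vc$, there are an integer $j>0$ and $\mu\in\Lambda$ such that $\langle v,\mu\rangle=j\,v(F)$ and $\langle\ord_D,\mu\rangle\geq j\ord_D(F)$ for all $D\in\Dc$.
\end{itemize}
\end{thm}

We denote by $\Vc^\vee$ and $\Vc_X^\vee$ the dual cones in $\Lambda_\RR=\Lambda\otimes\RR$.

\section{Tame spherical varieties}\label{sec:tame}

A \emph{chart} of $X$ consists of a parabolic subgroup $P=P_u\rtimes L\supseteq B$, with Levi factor $L\supseteq T$, and of an $L$-orbit $Z\subseteq X$, such that $[L,L]$ acts trivially on $Z$ and the action map $P_u\times Z\to X$ is an open immersion. Its image is then $X^\circ$, and $Z$ is the torus $\Spec K[\Lambda]$. So each $F\in K[X^\circ]$ has a unique expansion
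\[F=\sum_{\mu\in\Lambda}F_\mu z^\mu,\qquad F_\mu\in K[P_u]=K[u_1,\dots,u_d],\]
and we put $\supp(F)=\{\mu:F_\mu\neq0\}$. If $z_1,\dots,z_r$ are the monomials given by a basis of $\Lambda$, we also put
\[s=du_1\wedge\dots\wedge du_d\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_r}{z_r},\qquad a_D=-\ord_D(s)\quad\forall\ D\in\Dc.\]

\begin{definition}[{\bf Tameness}]\label{def:tame}
The variety $X$ is \emph{tame} if it has a chart such that:
\begin{itemize}
\item[(i)] every $v\in\Vc$ is nonnegative on $K[P_u]$;
\item[(ii)] $a_D\geq1$ for all $D\in\Dc$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:gauss}
If a chart satisfies {\rm(i)}, then
\[v(F)=\min\{\langle v,\mu\rangle:\mu\in\supp(F)\}\qquad\forall\ v\in\Vc,\ \forall\ F\in K[X^\circ].\]
In particular, $\Vc_X$ is a finitely generated cone, and every nonzero $v\in\Vc$ is divisorial with $v(s)=0$.
\end{lemma}
\begin{proof}
Let $c$ be the minimum. By (i), $v(F)\geq c$. Suppose that $v(F)>c$. After discarding the terms with $\langle v,\mu\rangle>c$, we may assume that $F$ lies in the $B$-module $\bigoplus_{\langle v,\mu\rangle=c}K[P_u]z^\mu$. The $B$-submodule generated by $F$ has value $>c$. But it contains a $B$-eigenvector, which is some $z^\mu$ with $\langle v,\mu\rangle=c$, a contradiction.

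Applying the formula to algebra generators of $R$ shows that $\Vc_X$ is cut out in $\Vc$ by finitely many linear inequalities. The formula also shows that $v\neq0$ is a multiple of $\ord_{P_u\times E}$, for a toric divisor $E$ in a partial compactification of $Z$. The form $s$ has a simple pole along $P_u\times E$.
\end{proof}

The next two results are our means of checking (ii) and (i).

\begin{lemma}\label{lem:sep}
If the orbit map $B\to X^\circ$ is separable, then every chart satisfies {\rm(ii)}.
\end{lemma}
\begin{proof}
The composition $B\to X^\circ\to Z$ factors through $T$, so there are $r$ elements of $\Lie(T)$ inducing a basis of the invariant vector fields on $Z$. Together with a basis of $\Lie(P_u)$, they give $N$ vector fields on $X$ whose exterior product is a nonzero scalar multiple of $s^{-1}$. They are all tangent to each $D\in\Dc$, so their product vanishes along $D$.
\end{proof}

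For a finite dimensional $G$-module $V$, let $\|V\|$ be the maximum of $|\langle\chi,\alpha^\vee\rangle|$ over the weights $\chi$ of $V$ and the roots $\alpha$. The following proof is Knop's proof \cite{Kn2,Kn3} of the local structure theorem of Brion, Luna and Vust, in which we keep track of denominators and valuations.

\begin{prop}\label{prop:chart}
Let $X$ be a closed $G$-stable subvariety of $V$. If $p=0$ or $p>\|V\|$, then $X$ has a chart satisfying {\rm(i)}.
\end{prop}
\begin{proof}
We argue by induction on $\dim G$, for all irreducible $X\subseteq V$ with a dense $B$-orbit, normal or not. We may assume that $X$ spans $V$. If $\|V\|=0$, then $[G,G]$ acts trivially, and we take $P=G$ and $Z=X^\circ$.

Otherwise, let $f\in V^*$ be a weight vector whose weight $\chi$ has maximal height. The line $Kf$ is stable under the proper parabolic subgroup $P_1=U_1\rtimes L_1\supseteq B$, where the roots of $U_1$ are those with $\langle\chi,\alpha^\vee\rangle>0$. Let $U_1^-$ be opposite to $U_1$. Consider the $P_1$-equivariant map
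\[\psi:V_f\longrightarrow\mathbb A=\{\zeta\in\Lie(G)^*:\zeta|_{\Lie(P_1)}=d\chi\},\qquad\psi(x)(\xi)=\frac{(\xi f)(x)}{f(x)}.\]
Let $\zeta_0\in\mathbb A$ be the $L_1$-fixed point that vanishes on $\Lie(U_1^-)$. In root bases, the differential at $1$ of the orbit map $U_1\to\mathbb A$, $u\mapsto u\zeta_0$, is diagonal with entries $\pm\langle\chi,\alpha^\vee\rangle$. These are nonzero in $K$. The orbit map is equivariant for a central cocharacter of $L_1$ that grades both coordinate rings positively, so it is an isomorphism. Therefore
\[X_f\cong U_1\times X_1,\qquad X_1=X_f\cap V_1,\]
where $V_1$ is the $L_1$-submodule of $V$ defined by $\xi f=0$ for all $\xi\in\Lie(U_1^-)$. Under this isomorphism $K[U_1]$ is generated by the functions $\xi f/f$. Every $v\in\Vc$ is nonnegative on them, because $\xi f$ lies in the $G$-module generated by $f$.

By induction, the closure of $X_1$ in $V_1$ has a chart $(P',Z)$ for $L_1$ satisfying (i). Its image lies in $X_1$, so $(U_1P',Z)$ is a chart of $X$. It satisfies (i), since each $v\in\Vc$ restricts to an $L_1$-invariant valuation of $K(X_1)=K(X)^{U_1}$.
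\end{proof}

\begin{example}\label{ex:zero}
Every $X$ embeds in some $V$. By the last two results, $X$ is tame if $p=0$, and also if $p>\|V\|$ and $\Lie(B)x=T_xX$ at some smooth point $x$. Normality and the latter conditions hold for the general closed geometric fiber of a model of a variety in characteristic $0$. So the reductions modulo $p\gg0$ of any affine spherical variety are tame.
\end{example}

\begin{example}\label{ex:monoid}
Let $G=H\times H$, and let $X$ be a normal affine equivariant embedding of the reductive group $H$, that is, a normal reductive monoid. This includes all affine toric varieties. The big cell $U^-\times T_H\times U$ of $H$ is a chart, and it satisfies (ii) by Lemma \ref{lem:sep}. A complete toroidal embedding of $H$ has an open subset $U^-\times\overline{Z}\times U$, with $\overline Z$ a toric variety, that extends the big cell and meets every orbit \cite[Section 6.2]{BK}. The center of any $v\in\Vc$ is $G$-stable, so it meets this subset. This gives (i). Thus $X$ is tame for every $p$.
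\end{example}

\begin{example}\label{ex:mf}
A \emph{multiplicity-free space} is a complex representation $V_\CC$ that is spherical. Its counterpart $V$ over $K$ is the direct sum of the Weyl modules with the same highest weights. For the three matrix spaces, $K[V]$ is the ring studied in \cite{HV}. We claim that $V$ is spherical and tame if $p>\|V\|$.

For $X=V$, the proof of Proposition \ref{prop:chart} only chooses primitive weight vectors and inverts integers of absolute value at most $\|V\|$. So it can be run over $O=\ZZ_{(p)}$. It ends with a free module with weight coordinates $z_1,\dots,z_r$. Their weights are linearly independent because $V_\CC$ is spherical, and each of the successive forms $f$ restricts to a unit times one of them. We obtain an open immersion $\Spec O[u,z^{\pm1}]\to V_O$, which gives charts satisfying (i) over $\CC$ and over $K$.

Let $g$ be the ratio between the standard volume form of $V_O$ and $s$. It is a unit of $O[u,z^{\pm1}]$. Since (ii) holds in characteristic $0$, we have $g\in\QQ[V]$ and $\QQ[u,z^{\pm1}]=\QQ[V][1/g]$. The map $O[V]\to O[u,z^{\pm1}]$ is injective modulo $p$, so $O[u,z^{\pm1}]\cap\QQ[V]=O[V]$. Hence $g\in O[V]$ and $O[u,z^{\pm1}]=O[V][1/g]$. Over $K$, then, $g$ vanishes on every $D\in\Dc$, which is (ii).
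\end{example}

We now construct the splitting.

\begin{prop}\label{prop:split}
Let $X$ be tame and $p>0$. For all $q\gg0$ there is $\theta_q\in\Omega_{q-1}$ such that
\[\varphi_{\theta_q}(1)=1\qquad\text{and}\qquad v(\theta_q)\geq0\quad\forall\ v\in\Vc\setminus\{0\}.\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:gauss},
\[\Mc_k:=\{\theta\in\Omega_k:v(\theta)\geq0\ \ \forall\ v\in\Vc\setminus\{0\}\}=\{Fs^{-k}\in\Omega_k:\supp(F)\subseteq\Vc^\vee\}.\]
The first description shows that $\bigoplus_{k\geq0}\Mc_k$ is a graded algebra with a rational action of $G$. By Theorem \ref{thm:knop}(a), the elements of $\Vc^\vee$ are nonpositive on all dominant cocharacters. So $\Vc^\vee$ contains no line, no nonzero dominant weight, and no weight of positive height.

In particular, the $B$-eigenvectors of $\Mc_0$ have weight $0$. Hence all the weights of $\Mc_0$ are $0$, all its elements are $B$-invariant, and $\Mc_0=K$. More generally, let $\kappa$ be the sum of the roots of $P_u$, which is the weight of the $P$-eigenvector $s^{-1}$. The $B$-eigenvectors of $\Mc_k$ have weights in $k\kappa+\Vc^\vee$, so
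\begin{equation}\label{eq:height}
\text{no weight of $\Mc_k$ has height larger than that of $k\kappa$.}
\end{equation}

Let $P^-$ be opposite to $P$, let $Y=G/P^-$ with base point $y$, and identify $P_u$ with the big cell $P_uy$. Write $du=du_1\wedge\dots\wedge du_d$ and define
\[\res:\Mc_k\longrightarrow H^0(P_u,\omega_Y^{-k}),\qquad Fs^{-k}\mapsto F_0\,(du)^{-k}.\]
This map is $P$-equivariant, and it is multiplicative because $\Vc^\vee$ contains no line.

We claim that $\res$ is a $G$-equivariant map to $H^0(Y,\omega_Y^{-k})$. Evaluating it at $y$ gives an $L$-equivariant map $\ell$ from $\Mc_k$ to the fiber of $\omega_Y^{-k}$ at $y$, which has weight $k\kappa$. If $g$ is in the unipotent radical of $P^-$ and $\theta\in\Mc_k$, then by \eqref{eq:height} all weight components of $g\theta-\theta$ have height smaller than that of $k\kappa$. So $\ell$ is $P^-$-equivariant. By Frobenius reciprocity it comes from a $G$-map $\Mc_k\to H^0(Y,\omega_Y^{-k})$. This map and $\res$ are $P_u$-equivariant and agree at $y$, so they agree on the big cell. The claim follows.

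Next we show that $\res(\Mc_k)=H^0(Y,\omega_Y^{-k})$ for all $k\gg0$. By (ii), $s^{-k}\in\Mc_k$. So $\res(\Mc_k)$ is a nonzero $G$-stable linear system, and it has no base points. Again by (ii), there is $k_0>0$ such that $u_is^{-k_0}\in\Mc_{k_0}$ for all $i$. The morphism defined by $\res(\Mc_{k_0})$ is therefore birational onto its image. It is finite because $\omega_Y^{-1}$ is ample, and its image is homogeneous, hence smooth. Thus it is a closed embedding. By Serre vanishing,
\[H^0(Y,\omega_Y^{-j-lk_0})=\res(\Mc_j)\cdot\res(\Mc_{k_0})^l\qquad\text{for }0\leq j<k_0\text{ and }l\gg0,\]
as required.

The flag variety $Y$ is Frobenius split \cite{MR}. So for $q\gg0$ there is $\theta_q=Fs^{1-q}\in\Mc_{q-1}$ such that $\res(\theta_q)$ splits the $e$-th Frobenius of $Y$, which means that $\Cc^e(F_0\,du)=du$. Now
\[\varphi_{\theta_q}(1)=\frac{\Cc^e(Fs)}{s}=\sum_{\mu\in\Lambda}\frac{\Cc^e(F_{q\mu}\,du)}{du}\,z^\mu\]
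is an element of $R$ supported in $\Vc^\vee$. It therefore lies in $\Mc_0=K$, and its coefficient at $\mu=0$ is $1$.
\end{proof}

\section{Test and multiplier ideals of invariant ideals}\label{sec:main}

Let $X$ be tame and let $I=(f_1,\dots,f_t)$ be $G$-invariant. We define two rational polyhedra in $\Lambda_\RR$:
\[\Delta_X=\{w:\langle\ord_D,w\rangle\leq a_D\ \ \forall\ D\in\Dc\},\qquad\NP(I)=\conv\Big(\bigcup_{i=1}^t\supp(f_i)\Big)+\Vc_X^\vee.\]
By Lemma \ref{lem:gauss}, the minimum of $v\in\Vc_X$ on $\NP(I)$ is $v(I)$. So $\NP(I)$ does not depend on the generators.

\begin{lemma}\label{lem:A}
There is $k\geq1$ such that
\[A(v)=A_k(v)=\max\{\langle v,w\rangle:w\in\Delta_X\}\qquad\forall\ v\in\Vc_X\setminus\{0\}.\]
\end{lemma}
\begin{proof}
The recession cone of $\Delta_X$ is generated by the $-\mu$ with $z^\mu\in R$. So $v$ is bounded above on $\Delta_X$, and attains its maximum along a minimal face. Choose $k$ such that every minimal face contains a point $w\in\frac1k\Lambda$. For such a point, $z^{-kw}s^{-k}\in\Omega_k$, whence $A_k(v)\geq\langle v,w\rangle$.

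Conversely, let $l\geq1$ and $0\neq Fs^{-l}\in\Omega_l$, so that $F\in K[X^\circ]$ and $\ord_D(F)\geq-la_D$ for all $D\in\Dc$. Take $j$ and $\mu$ as in Theorem \ref{thm:knop}(b). Then $w=-\mu/(jl)$ lies in $\Delta_X$, and $\langle v,w\rangle=-v(Fs^{-l})/l$. So $A_l(v)$ is at most the maximum.
\end{proof}

\begin{thm}\label{thm:main}
Let $X=\Spec(R)$ be an affine spherical variety, assumed to be tame if $p>0$. For every nonzero $G$-invariant ideal $I\subseteq R$,
\[\Jc(\lambda\bu I)=\{f\in R:\supp(f)\subseteq\Int(\lambda\NP(I)-\Delta_X)\}\qquad\forall\ \lambda\in\RR_{>0},\]
where $\lambda\NP(I)-\Delta_X=\{\lambda a-w:a\in\NP(I),\,w\in\Delta_X\}$. If $p>0$, then moreover
\[\tau(\lambda\bu I)=\Jc(\lambda\bu I)\qquad\forall\ \lambda\in\RR_{>0}.\]
In particular, if $I\neq R$, then $\lct(I)$ is the minimum of $A(v)/v(I)$ over the $v\in\Vc_X$ with $v(I)>0$, and so is $\fpt(I)$ if $p>0$.
\end{thm}
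\begin{proof}
Fix $k$ as in Lemma \ref{lem:A}, and call $H$ the right-hand side of the first formula. The polyhedron $\lambda\NP(I)-\Delta_X$ has a rational normal fan and recession cone $\Vc_X^\vee$. The minimum on it of a nonzero $v\in\Vc_X$ is $\lambda v(I)-A(v)$. So Lemma \ref{lem:gauss} gives
\begin{equation}\label{eq:H}
H=\{f\in R:v(f)+A(v)>\lambda v(I)\ \ \forall\ v\in\Vc_X\setminus\{0\}\}.
\end{equation}
In particular $\Jc(\lambda\bu I)\subseteq H$.

Suppose that $p=0$, and take a $G$-equivariant log resolution of $I$ and $\Omega_k$. Only the exceptional divisors and the divisors along which $I$ vanishes impose a condition on $\Jc_k$. They are $G$-stable since $G$ is connected. Hence $H\subseteq\Jc_k$, and we are done.

Suppose that $p>0$, and put $\tf=\tau(\lambda\bu I)$. This is a nonzero $G$-invariant ideal. By Lemma \ref{lem:incl}, it suffices to prove that $H\subseteq\tf$. Consider the $\ZZ^3$-graded domains
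\[\mathcal A=R[Iy_1,\ \tf y_2,\ \Omega_1,\ \Omega_k]\ \subseteq\ \mathcal B=\Big(\bigoplus_{j\geq0}\Omega_j\Big)[y_1,y_2].\]
They have the same fraction field, $\mathcal A$ is a finitely generated $K$-algebra, and $\mathcal B$ is normal. So the normalization of $\mathcal A$ is generated as an $\mathcal A$-module by finitely many homogeneous elements of $\mathcal B$. Let $c$ bound their degrees in $y_1$ and $y_2$. For $\zeta\in\Omega_j$ and $i,l\geq c$, it follows that
\begin{equation}\label{eq:unif}
\zeta y_1^iy_2^l\text{ is integral over }\mathcal A\ \Longrightarrow\ \zeta\in I^{i-c}\,\tf^{\,l-c}\,\Omega_j.
\end{equation}

Let $X'\to X$ be the normalized blow-up of the rank one module $I\tf\Omega_k$. It is $G$-equivariant and makes $I$, $\tf$ and $\Omega_k$ invertible. On the open $G$-orbit, $I$ and $\tf$ are trivial and $\Omega_k$ is already invertible, so the blow-up is an isomorphism there. The prime divisors of $X'$ outside this orbit are $G$-stable, and their valuations form a finite set $\mathcal E\subseteq\Vc_X\setminus\{0\}$.

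Let $0\neq f\in H$. Take $q\gg0$ and $\theta_q$ as in Proposition \ref{prop:split}, and set
\[\zeta=f^q\theta_q,\qquad i=\lceil\lambda(q-1)\rceil+c,\qquad l=c+1,\qquad j=q-1.\]
The inequalities in \eqref{eq:H} are strict, and neither $c$ nor the finite set $\mathcal E$ depends on $q$. So for $q$ large enough
\[v(\zeta)\geq q\,v(f)\geq i\,v(I)+l\,v(\tf)-jA(v)\qquad\forall\ v\in\mathcal E.\]
Since $v(\Omega_k)=-kA(v)$, this says that $\zeta^k$ has no pole along the divisors of $\mathcal E$, as a rational section of the invertible sheaf $I^{ik}\tf^{\,lk}(\Omega_k)^j\OO_{X'}$. It has no pole on the open orbit either, so it is a global section. By the valuative criterion for integral dependence, $\zeta^k$ is integral over the module $I^{ik}\tf^{\,lk}(\Omega_k)^j$. Thus $(\zeta y_1^iy_2^l)^k$, and hence $\zeta y_1^iy_2^l$, is integral over $\mathcal A$.

By \eqref{eq:unif} we can write $\zeta=\sum_\nu g_\nu\vartheta_\nu$, with $g_\nu\in I^{\lceil\lambda(q-1)\rceil}\tf$ and $\vartheta_\nu\in\Omega_{q-1}$. Using \eqref{eq:test} we conclude that
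\[f=f\varphi_{\theta_q}(1)=\varphi_\zeta(1)=\sum_\nu\varphi_{\vartheta_\nu}(g_\nu)\in\tf.\qedhere\]
\end{proof}

For polynomial rings the formula takes exactly the shape of Howald's.

\begin{corollary}\label{cor:ufd}
In Theorem \ref{thm:main}, suppose that $R$ is factorial. Then there is $\delta\in\Lambda$ with $\langle\ord_D,\delta\rangle=a_D$ for all $D\in\Dc$, and
\[\Jc(\lambda\bu I)=\{f\in R:\supp(f)+\delta\subseteq\Int(\lambda\NP(I))\}.\]
If also $p=0$, let $R_\mu$ be the irreducible summand of $R$ of highest weight $\mu$, and let $I$ be generated by the $R_\sigma$ with $\sigma$ in a finite set $\Sigma$. Then $\Jc(\lambda\bu I)$ is the sum of the $R_\mu$ such that
\[\mu+\delta\in\Int\big(\lambda\conv(\Sigma)+\Vc_X^\vee\big).\]
\end{corollary}
\begin{proof}
An equation of $\sum a_DD$ is a unit on $X^\circ$, so it is a scalar times some $z^\delta$. Then $\Delta_X$ is the translate by $\delta$ of its recession cone, which lies in $-\Vc_X^\vee$. This gives the first formula. The second follows from \eqref{eq:H}, since each $v\in\Vc$ is constant on $R_\mu\setminus\{0\}$ with value $\langle v,\mu\rangle$.
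\end{proof}

\section{Determinantal rings and multiplicity-free spaces}\label{sec:appl}

\subsection{Determinantal rings}
Let $r\geq1$, and let $X=\Spec(R)$ be one of the following varieties:
\begin{itemize}
\item[(G)] the $m\times n$ matrices of rank at most $r$, where $r\leq m\leq n$ and $G=\GL_m\times\GL_n$;
\item[(S)] the symmetric $n\times n$ matrices of rank at most $r$, where $r\leq n$, $p\neq2$ and $G=\GL_n$;
\item[(A)] the alternating $n\times n$ matrices of rank at most $2r$, where $2r\leq n$ and $G=\GL_n$.
\end{itemize}
In case (A), an ``$i$-minor'' will mean a $2i$-Pfaffian. A product of minors of sizes $\sigma_1\geq\sigma_2\geq\cdots$ has \emph{shape} $\sigma$, and we put $\gamma_i(\sigma)=\sum_j\max\{0,\sigma_j-i+1\}$. The ring $R$ is normal, and the standard products of minors of size at most $r$ form a $K$-basis of it \cite{DP}.

Given finitely many generators of $I$, let $P_I\subseteq\RR^r$ be the convex hull of the points $(\gamma_1(\sigma),\dots,\gamma_r(\sigma))$, where $\sigma$ ranges over the shapes of the standard products that occur in the generators. For $i=1,\dots,r$ define $h_i$ as follows:
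\[\begin{array}{c|ll|ll}
\text{(G)}&(r-i+1)(m-i+1)&\text{if }r<m&(m-i+1)(n-i+1)&\text{if }r=m\\[2pt]
\text{(S)}&(r-i+1)(n-i+1)/2&\text{if }r<n&(n-i+1)(n-i+2)/2&\text{if }r=n\\[2pt]
\text{(A)}&(r-i+1)(n-2i+2)&\text{if }2r<n&(r-i+1)(n-2i+1)&\text{if }2r=n
\end{array}\]

\begin{thm}\label{thm:det}
Let $I\subseteq R$ be any nonzero $G$-invariant ideal. Then $\Jc(\lambda\bu I)$, and also $\tau(\lambda\bu I)$ if $p>0$, is spanned by the products of minors whose shape $\alpha$ satisfies
\[\gamma_i(\alpha)+h_i>\lambda a_i\quad\forall\ i=1,\dots,r,\qquad\text{for some }(a_1,\dots,a_r)\in P_I.\]
In particular, if $I\neq R$, then $\lct(I)$, and also $\fpt(I)$ if $p>0$, is equal to
\[\max_{(a_1,\dots,a_r)\in P_I}\ \min\{h_i/a_i:i=1,\dots,r\}.\]
\end{thm}
\begin{proof}
\emph{The chart.} Let $f_i$ be the leading principal $i$-minor, $f_0=1$ and $z_i=f_i/f_{i-1}$. By Gaussian elimination, a matrix of $X$ with $f_1\cdots f_r\neq0$ can be written uniquely as
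\[x=u\cdot\operatorname{diag}(z_1,\dots,z_r)\cdot{}^tu',\]
where $u$ and $u'$ are rectangular and lower unitriangular. In cases (S) and (A) we have $u'=u$, and in case (A) all three factors consist of $2\times2$ blocks, with $z_i$ standing for the alternating block of Pfaffian $z_i$. The ambient space of matrices has $\|V\|\leq1$ in cases (G) and (A), and $\|V\|\leq2$ in case (S). The decomposition above is the chart that Proposition \ref{prop:chart} produces by taking successive Schur complements. So (i) holds, and $\Lambda=\ZZ^r$.

\emph{The polyhedron $\Delta_X$.} Put $\varepsilon=2,1,4$ in cases (G), (S), (A) respectively. Coordinates on $\{f_r\neq0\}$ are given by the leading block $M$ of $x$ and by affine coordinates $C$ on the big cells of the Grassmannians of column and row spaces (a single Grassmannian in cases (S) and (A)). The Jacobian of the elimination in $M$ is $\prod_i z_i^{\varepsilon(r-i)}$, so
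\[s=\pm\frac{dC\wedge dM}{(f_1\cdots f_{r-1})^\varepsilon f_r}.\]
The divisors $\{f_i=0\}$ with $i<r$ thus have $a_D=\varepsilon$, and they give the inequalities $w_i-w_{i+1}\leq\varepsilon$. If $M$ is the whole matrix, the remaining divisor $\{f_r=0\}$ has $a_D=1$ and gives $w_r\leq1$.

Otherwise, the open $G$-orbit has a complement of codimension at least $2$, and each remaining $D$ is the preimage of the Schubert divisor of one of the Grassmannians. At a general point of $D$, represent $x$ by an invertible matrix $M_0$ in local frames of the tautological bundles. The relevant leading Pl\"ucker coordinate $\pi$ is a local equation of $D$, and $f_1,\dots,f_{r-1}$ are units. Up to units, $f_r$ equals $\pi$, $\pi^2$, $\pi$ in the three cases, and the Jacobian of $M$ with respect to $M_0$ equals $\pi^r$, $\pi^{r+1}$, $\pi^{2r-1}$. Also, $dC$ has a pole of order $\nu$ along the Schubert divisor of a Grassmannian of subspaces of $K^\nu$. Hence:
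\begin{itemize}
\item[(G)] $a_D=n-r+1$ and, if $r<m$, a second divisor has $a_D=m-r+1$; each gives $w_r\leq a_D$;
\item[(S)] $a_D=n-r+1$, and the inequality is $2w_r\leq a_D$;
\item[(A)] $a_D=n-2r+2$, and the inequality is $w_r\leq a_D$.
\end{itemize}
So $X$ is tame. If $b$ is the least of the upper bounds on $w_r$, then $\Delta_X$ has a single vertex $\delta$, with $\delta_i=b+\varepsilon(r-i)$. In every case $\delta_i+\dots+\delta_r=h_i$.

\emph{The valuations.} For $v\in\Vc$ let $v_i=v(z_i)$. If $i<r$, exchanging the indices (or blocks) $i$ and $i+1$ transforms $f_i$ into a minor whose expansion involves $z_1\cdots z_{i-1}z_{i+1}$. So $v_i\leq v_{i+1}$ by Lemma \ref{lem:gauss}. Conversely, all nondecreasing sequences occur, by Theorem \ref{thm:knop}(a). Thus $\Vc_X=\{0\leq v_1\leq\dots\leq v_r\}$, which is generated by the functionals $\mu\mapsto\mu_i+\dots+\mu_r$. We use these as coordinates on $\Lambda_\RR$. Then $\Vc_X^\vee=\RR_{\geq0}^r$, $\delta=(h_1,\dots,h_r)$, and the transpose of a shape $\sigma$ has coordinates $\gamma_i(\sigma)$.

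Let $\Pi$ be a product of minors of size at most $r$, and let $\mu$ be the transpose of its shape. By the Cauchy--Binet formula and its Pfaffian analogue, $\supp(\Pi)\subseteq\mu+\Vc^\vee$, and the coefficient $\Pi_\mu$ is the product of the Pl\"ucker coordinates of the flags $u,u'$ indexed by the rows and columns of the minors (by the index sets of the Pfaffians in case (A)). In particular $v(\Pi)=\langle v,\mu\rangle$. As $\Pi$ runs over the standard products of a fixed shape, the $\Pi_\mu$ are distinct standard monomials of a fixed multidegree on a flag variety, or on a product of two. So they are linearly independent.

Now write $0\neq f\in R$ in the standard basis. Among the occurring $\mu$ that minimize $\langle v,\mu\rangle$, choose one that is maximal in the dominance order. Only products of that shape contribute to $f_\mu$, so $f_\mu\neq0$. Hence $v(f)$ is the least value of a standard product occurring in $f$.

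It follows that $\NP(I)=P_I+\RR^r_{\geq0}$, and that the ideal \eqref{eq:H} is spanned by the products of minors with $\mu+\delta\in\Int(\lambda\NP(I))=\lambda P_I+\RR_{>0}^r$. Theorem \ref{thm:main} completes the proof.
\end{proof}

When $R$ is a polynomial ring, $h_i$ is the height of the ideal $I_i$ of $i$-minors. The symbolic power $I_i^{(l)}$ is then spanned by the products of minors with $\gamma_i\geq l$ (see \cite[Section 2]{HV}), and the ideal in Theorem \ref{thm:det} becomes
\[\sum_{(a_1,\dots,a_r)\in P_I}\ \bigcap_{i=1}^rI_i^{(\lfloor\lambda a_i\rfloor+1-h_i)}.\]
This is the formula of \cite{HV}, now valid for all invariant ideals in positive characteristic too. For the maximal ideal of a singular $R$ the threshold is $h_1$, which is $rm$ in case (G) and $rn/2$ in case (S), in agreement with \cite{STV,Fo}.

\subsection{Multiplicity-free spaces}
By Kac's classification \cite[Theorem 3]{Ka}, the derived group acts on a nontrivial irreducible summand of a multiplicity-free space as one of
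\begin{gather*}
\mathrm{SL}_n,\quad \mathrm{Sp}_{2n},\quad \mathrm{SO}_n,\quad S^2\mathrm{SL}_n,\quad {\textstyle\bigwedge^2}\mathrm{SL}_n,\quad \mathrm{Spin}_7,\quad \mathrm{Spin}_9,\quad \mathrm{Spin}_{10},\quad G_2,\quad E_6,\\
\mathrm{SL}_m\otimes\mathrm{SL}_n,\quad \mathrm{SL}_2\otimes\mathrm{Sp}_{2n},\quad \mathrm{SL}_3\otimes\mathrm{Sp}_{2n},\quad \mathrm{SL}_n\otimes\mathrm{Sp}_4.
\end{gather*}
All of these have $\|V\|\leq1$, except for $S^2\mathrm{SL}_n$ ($n\geq2$), $\mathrm{SO}_{2n+1}$ ($n\geq1$) and $G_2$, which have $\|V\|=2$. We call these three kinds of summands \emph{exceptional}.

\begin{thm}\label{thm:mf}
Let $p>0$, and let $V$ be the counterpart over $K$ of a multiplicity-free space, as in Example \ref{ex:mf}. The following are equivalent:
\begin{itemize}
\item[(a)] $V$ is tame, so that the first formula of Corollary \ref{cor:ufd} computes the test ideals of its invariant ideals;
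\item[(b)] $\tau(\lambda\bu I)=\Jc(\lambda\bu I)$ for all nonzero invariant ideals $I\subseteq K[V]$ and all $\lambda$;
\item[(c)] $\fpt(I)=\lct(I)$ for all nonzero proper invariant ideals $I\subseteq K[V]$;
\item[(d)] $p\neq2$, or $V$ has no exceptional summand.
\end{itemize}
\end{thm}
\begin{proof}
Example \ref{ex:mf} gives (d)$\Rightarrow$(a), Theorem \ref{thm:main} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Suppose that $p=2$ and that $V$ has an exceptional summand. Let $\mm$ be the irrelevant ideal of $K[V]$. We will find a homogeneous semi-invariant $g$, an invariant ideal $\nn$ generated by $c$ variables, and $d\leq c$, such that
\begin{equation}\label{eq:wild}
g\in\mm^{[2]}+\nn^d\qquad\text{and}\qquad(g\,\nn^{c-d+1})^{q-2}\not\subseteq\mm^{[q]}\quad\forall\ q.
\end{equation}

Suppose that the summand consists of the symmetric matrices $(y_{ij})$. Take $g=\det(y_{ij})$, $\nn=(y_{11},\dots,y_{nn})$ and $c=d=n$. The ideal $\nn$ defines the alternating matrices, so it is invariant. In the expansion of $g$ only the involutions survive, so $g\equiv y_{11}\cdots y_{nn}$ modulo $\mm^{[2]}$. Hence
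\[g^{q-1}(y_{11}y_{22})^{q/2-1}\equiv(y_{11}\cdots y_{nn})^{q/2}\,(g\,y_{11}y_{22})^{q/2-1}\pmod{\mm^{[q]}}.\]
For a lexicographic order starting with $y_{12}>y_{33}>\dots>y_{nn}$, the right-hand side has initial term $y_{12}^{q-2}(y_{11}\cdots y_{nn})^{q-1}\notin\mm^{[q]}$. This proves \eqref{eq:wild}.

In the other two cases the summand carries a semi-invariant quadratic form $g=w^2+\sum_{i=1}^nx_iy_i$, with $n=3$ for $G_2$. Take $\nn=(x_1,y_1,\dots,x_n,y_n)$, which defines the radical of the polar form, and take $c=2n$ and $d=2$. Modulo $\mm^{[q]}$ we have $g^{q-1}\equiv(\sum_ix_iy_i)^{q/2}g^{q/2-1}$. For a lexicographic order starting with $w>x_1$, the latter has initial term $(x_1y_1)^{q/2}w^{q-2}$. This term stays outside $\mm^{[q]}$ after multiplication by
\[(x_1y_1)^{q/2-1}\prod_{i\geq2}(x_iy_i)^{q-1}\in\nn^{(2n-1)(q-2)},\]
and \eqref{eq:wild} follows again.

Now let $I=g\,\nn^{2c-d}$. By the first part of \eqref{eq:wild}, $I^{q/2}\subseteq\mm^{[q]}+\nn^{cq}=\mm^{[q]}$ for all $q$, so $\fpt(I)\leq1/2$. By the second part $\fpt(g\,\nn^{c-d+1})\geq1$, and clearly $\fpt(\nn)=c$. For every divisorial $v$ centered on $V$, Lemma \ref{lem:incl} then gives
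\[v(g)+(c-d+1)v(\nn)\leq A(v)\qquad\text{and}\qquad c\,v(\nn)\leq A(v).\]
Therefore $v(I)\leq(2-1/c)A(v)$, and
\[\lct(I)\geq\frac{c}{2c-1}>\frac12\geq\fpt(I).\]
So (c) fails.
\end{proof}

\begin{remark}\label{rem:wild}
In no positive characteristic can tameness be dropped from Theorem \ref{thm:main}. Let $\GL_2$ act naturally on the variables $x_1,x_2$ and through Frobenius on $y_1,y_2$, and let $\mathbb G_m$ rescale $y_1,y_2$. This makes $K^4$ spherical: the unipotent radical of $B$ moves a general point into $\{x_2=0\}$, where the weights of $x_1,y_1,y_2$ are independent. The polynomial $g=x_1^py_2-x_2^py_1$ is semi-invariant and lies in $\mm^{[p]}$, so $\fpt(g)\leq1/p$. Blowing up $(x_1,x_2)$ gives a log resolution of $g$, which shows that $\lct(g)=2/p$.

We do not claim that tameness is necessary outside the setting of Theorem \ref{thm:mf}. A characterization of all the spherical varieties on which test and multiplier ideals of invariant ideals agree is left open.
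\end{remark}

\end{document}
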